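\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{\Large\bf Higher Sugawara operators of type $A$ without fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frappat, Jing, Molev and Ragoucy
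that their higher Sugawara operators are central in the completed quantum
affine algebra of type $A$ at the critical level. The fusion procedure is
replaced by the value of the $R$-matrix at one point, and crossing symmetry
is obtained from a telescoping sum. A single calculation covers both
generator matrices. The only result quoted is the Yang--Baxter equation.
\end{abstract}

\section{Introduction}

Let $L^+(z)$ and $L^-(z)$ be the generator matrices of the quantum affine
algebra $\U_q(\wh\gl_n)$. Reshetikhin and Semenov-Tian-Shansky~\cite{rs}
discovered that, at the critical level, a weighted trace of the current
$L^+(z)L^-(zq^{-n})^{-1}$ is central in a completion of the algebra.
Once the universal $R$-matrix is available, their construction applies to
any simple Lie algebra and any finite-dimensional representation of its
quantum affine algebra. It was developed in this form by Ding and
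Etingof~\cite{de}.

Frappat, Jing, Molev and Ragoucy~\cite{fjmr} worked directly with the $RLL$
relations. They wrote down series $\ell_1(z),\dots,\ell_n(z)$ attached to
the fundamental representations and proved that their coefficients are
central \cite[Theorem~3.2]{fjmr}. Jing, Liu and Molev~\cite{jlm} extended
this to arbitrary Young diagrams, and Jing, Liu and Zhang~\cite{jlz} to
$\gl_{M|N}$. All three proofs use the fusion procedure~\cite{ch} to write
an idempotent as an ordered product of $R$-matrices. They then transpose
the auxiliary spaces and apply the crossing symmetry relations, which are
quoted from the literature; see~\cite{fr}. Commutation with $L^+(u)$ and
with $L^-(u)$ requires two calculations, and the second is only sketched
or is omitted.

Our aim is to prove the theorem of \cite{fjmr} (Theorem~\ref{thm:main}
below) with less. We need one identity for a trace over one auxiliary
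space (Lemma~\ref{lem:trace}) and one relation between two adjacent
auxiliary spaces (Lemma~\ref{lem:manin}). The first is a telescoping sum,
whose boundary terms cancel exactly at the critical level. The second is
the $RLL$ relation evaluated at one point. With these, the theorem for all
$k$ and for both generator matrices comes down to dividing one relation by
another and taking a trace. We use no fusion procedure, Hecke algebra,
universal $R$-matrix or partial transposition.

Several ideas are borrowed. The plan of conjugating the current and
cancelling the resulting $R$-matrices under the trace goes back to
\cite{rs}. The closest proof to ours is that of \cite[Sec.~3]{jlm}, which
already uses one-sided relations of the form \eqref{one} but derives them
from fusion. Our derivation of \eqref{one} is the standard argument for
$q$-Manin matrices. The connection of these matrices with $L$-operators is
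explained in \cite[Sec.~6]{cfrs}, and it appears for another purpose in
\cite[Sec.~4]{fjmr}; see \cite{cm} for Manin matrices and classical Sugawara
operators. The statement of Lemma~\ref{lem:trace} is equivalent to the
crossing symmetry of \cite{fr}, and related trace calculations for Hecke
symmetries are made in \cite{gs}. A reader who accepts crossing symmetry,
as the earlier proofs do, may skip the proof of that lemma.

\section{Quantum affine algebra}

We keep the conventions of \cite{fjmr}. Fix a nonzero $q\in\CC$ which is
not a root of unity, and put $\ve=q^{-1}-q$. In terms of the matrix units
$e_{ij}\in\End\CC^n$, set
\begin{equation}\label{ruv}
R(u,v)=(u-v)\sum_{i\ne j}e_{ii}\ot e_{jj}
+\sum_{i,j}r_{ij}(u,v)\,e_{ij}\ot e_{ji},
\qquad
r_{ij}(u,v)=\begin{cases}
\ve u,& i>j,\\ q^{-1}u-qv,& i=j,\\ \ve v,& i<j.
\end{cases}
\end{equation}
Subscripts on a matrix will name the copies of $\End\CC^n$ in which it is
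placed. The matrix \eqref{ruv} satisfies the Yang--Baxter equation \cite{j}
\begin{equation}\label{ybe}
R_{12}(z,w)R_{10}(z,u)R_{20}(w,u)=R_{20}(w,u)R_{10}(z,u)R_{12}(z,w).
\end{equation}
Its normalized versions are
\[
\overline R(x)=\frac{R(x,1)}{q^{-1}x-q}
\qquad\text{and}\qquad R(x)=f(x)\,\overline R(x),
\]
where $f(x)\in 1+x\,\CC[[x]]$ is the unique solution of
\begin{equation}\label{f}
\frac{f(xq^{2n})}{f(x)}=\frac{(1-xq^2)(1-xq^{2n-2})}{(1-x)(1-xq^{2n})}.
\end{equation}
The matrix $R(u,v)$ splits into blocks of sizes one and two. Multiplying
these blocks gives $\overline R_{10}(x)\overline R_{01}(x^{-1})=1$.

The generators of $\U_q(\wh\gl_n)$ are an invertible central element $q^c$
and the coefficients of the entries of the $n\times n$ matrices
$L^\pm(u)=[\,l^\pm_{ij}(u)]$, where
\[
l^\pm_{ij}(u)=\sum_{r\geqslant0}l^\pm_{ij}[\mp r]\,u^{\pm r}.
\]
The relations say that $l^+_{ji}[0]=l^-_{ij}[0]=0$ for $i<j$, that
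$l^+_{ii}[0]$ and $l^-_{ii}[0]$ are mutually inverse, and that
\begin{align}
R(u/v)L^\pm_1(u)L^\pm_2(v)&=L^\pm_2(v)L^\pm_1(u)R(u/v),\label{rll}\\
R(uq^{-c}/v)L^+_1(u)L^-_2(v)&=L^-_2(v)L^+_1(u)R(uq^{c}/v).\label{rllpm}
\end{align}
Both matrices $L^\pm(u)$ are invertible, since their constant terms are
triangular with invertible diagonal entries.

We will treat the copy of $\End\CC^n$ labelled $0$ as a part of the
coefficient algebra. Thus
\[
G^+(z)=R_{01}(u/z)^{-1}\qquad\text{and}\qquad G^-(z)=R_{10}(z/u)
\]
are $n\times n$ matrices whose entries are series with coefficients in
copy $0$. The variable $u$ is suppressed from the notation. Putting
$g^+(z)=f(u/z)^{-1}$ and $g^-(z)=f(z/u)$, we have
\begin{equation}\label{g}
G^\pm(z)=g^\pm(z)\,\overline R_{10}(z/u),\qquad
G^\pm(z)^{-1}=g^\pm(z)^{-1}\,\overline R_{01}(u/z),
\end{equation}
where the rational functions are expanded in powers of $(u/z)^{\pm1}$.
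Finally, let $D=\diag[d_1,\dots,d_n]$ with $d_i=q^{n-2i+1}$.

\begin{lem}\label{lem:trace}
If the entries of an $n\times n$ matrix $Y$ commute with copy $0$, then
\[
\tr\, G^\pm(z)\,Y\,G^\pm(zq^{-2n})^{-1}D=\tr\, YD.
\]
\end{lem}

\begin{proof}
By linearity we may take $Y=e_{ab}$. Set $w=zq^{-2n}$. The $(i,a)$ entry of
$R_{10}(z,u)$ and the $(b,i)$ entry of $R_{01}(u,w)$ are, respectively,
\[
\delta_{ia}(z-u)(1-e_{aa})+r_{ia}(z,u)\,e_{ai}
\quad\text{and}\quad
\delta_{ib}(u-w)(1-e_{bb})+r_{ib}(u,w)\,e_{ib}.
\]
The cross terms in their product vanish, so that
\begin{equation}\label{entries}
\tr_1 R_{10}(z,u)Y_1R_{01}(u,w)D_1
=\delta_{ab}d_a(z-u)(u-w)(1-e_{aa})
+e_{ab}\sum_{i=1}^n d_i\,r_{ia}(z,u)\,r_{ib}(u,w).
\end{equation}
Define two step sequences, for $0\leqslant i\leqslant n$, by
\[
x_i=\begin{cases}u,&i<a,\\ z,&i\geqslant a,\end{cases}
\qquad\qquad
y_i=\begin{cases}w,&i<b,\\ u,&i\geqslant b.\end{cases}
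\]
Then $r_{ia}(z,u)=q^{-1}x_i-qx_{i-1}$ and $r_{ib}(u,w)=q^{-1}y_i-qy_{i-1}$.
Hence the $i$-th term of the sum in \eqref{entries} is
\[
d_i(x_i-x_{i-1})(y_i-y_{i-1})
+\ve\big(q^{n-2i}x_iy_i-q^{n-2i+2}x_{i-1}y_{i-1}\big).
\]
The first parts add up to $\delta_{ab}d_a(z-u)(u-w)$. The second parts
telescope to $\ve u(q^{-n}z-q^nw)=0$. So \eqref{entries} equals
$(z-u)(u-w)\tr YD$, and by \eqref{g} the trace in the lemma equals
$\tr YD$ times
\[
\frac{g^\pm(z)}{g^\pm(w)}\cdot
\frac{(z-u)(u-w)}{(q^{-1}z-qu)(q^{-1}u-qw)}.
\]
Put $x=u/z$ for the upper sign and $x=w/u$ for the lower sign. In both
cases the first fraction is the left side of \eqref{f}, and the second is
the reciprocal of its right side.
\end{proof}

\section{Main theorem}

Let $\U$ be the algebra at the critical level, obtained by setting
$q^c=q^{-n}$, and let $\wt\U=\varprojlim\U/J_p$ be its completion along a
decreasing sequence of left ideals. We use only the two properties of these
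ideals which give the theorem its meaning:
\begin{itemize}
\item[(i)] right multiplication by each element of $\U$ is continuous, so
that $\wt\U$ is a topological algebra;
\item[(ii)] the coefficient of $z^{-r}$ in $L^-(z)^{-1}$ tends to zero as
$r\to\infty$, so that the series $\ell_k(z)$ below have coefficients in
$\wt\U$.
\end{itemize}
For example, both hold if $J_p$ is generated by the homogeneous elements of
degree at least $p$ for the grading $\deg l^\pm_{ij}[r]=r$; see also
Remark~\ref{rem:compl}.

Fix $k\in\{1,\dots,n\}$ and let
\[
P^q=\sum_i e_{ii}\ot e_{ii}+q\sum_{i>j}e_{ij}\ot e_{ji}
+q^{-1}\sum_{i<j}e_{ij}\ot e_{ji}.
\]
Sending the transposition $(a,a+1)$ to $P^q_{a,a+1}$ defines an action
$\sigma\mapsto P^q_\sigma$ of $\Sym_k$ on $(\CC^n)^{\ot k}$. Its
antisymmetrizer is the idempotent
\[
A=\frac1{k!}\sum_{\sigma\in\Sym_k}\sgn\sigma\cdot P^q_\sigma.
\]
The {\em higher Sugawara operators} of \cite{fjmr} are the coefficients of
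\[
\ell_k(z)=\tr_{1,\dots,k}A\,L^+_1(z)\cdots L^+_k(zq^{-2k+2})\,
L^-_k(zq^{-n-2k+2})^{-1}\cdots L^-_1(zq^{-n})^{-1}D_1\cdots D_k.
\]
For an $n\times n$ matrix $X=X(z)$ we abbreviate
\[
\wh X=X_1(z)\,X_2(zq^{-2})\cdots X_k(zq^{-2k+2}).
\]
If the entries of $X$ and $Y$ commute for all values of the arguments, then
$\wh{XY}=\wh X\,\wh Y$. With $L(z)=L^+(z)$ and $K(z)=L^-(zq^{-n})$, the
definition becomes
\[
\ell_k(z)=\tr_{1,\dots,k}A\,\Lc\,\wh D,\qquad \Lc=\wh L\,\wh K^{-1}.
\]

\begin{lem}\label{lem:manin}
Let $X(z)$ be one of $L^\pm(\alpha z)$, $G^\pm(\alpha z)$ or $D$, where
$\alpha\in\CC^\times$. Then
\begin{equation}\label{one}
ABA=AB
\end{equation}
for $B=\wh X$ and for $B=\wh X^{-1}$. Moreover, \eqref{one} is preserved
under products.
\end{lem}

\begin{proof}
Each of these matrices satisfies
\[
R(z,w)X_1(z)X_2(w)=X_2(w)X_1(z)R(z,w).
\]
For $L^\pm$ this is \eqref{rll} with the scalar factor cancelled, for
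$G^\pm$ it follows from \eqref{ybe} and \eqref{g}, and for the diagonal
matrix $D$ it is clear. By \eqref{ruv} we have
$R(z,zq^{-2})=z(1-q^{-2})(1-P^q)$. Since $(1-P^q)(1+P^q)=0$, setting
$w=zq^{-2}$ gives
\[
(1-P^q)\big(X_1(z)X_2(zq^{-2})\big)^{\pm1}(1+P^q)=0.
\]
Apply this in copies $a$ and $a+1$. The operator $P^q_{a,a+1}$ commutes with
the remaining factors of $B$, and $2A=A(1-P^q_{a,a+1})$. Therefore
$AB(1+P^q_{a,a+1})=0$ for every $a$. Hence
$ABP^q_\sigma=\sgn\sigma\cdot AB$ for all $\sigma$, and averaging gives
\eqref{one}. Lastly, if $B$ and $C$ satisfy \eqref{one}, then
$ABCA=ABACA=ABAC=ABC$.
\end{proof}

\begin{thm}[{\cite[Theorem~3.2]{fjmr}}]\label{thm:main}
For each $k=1,\dots,n$, every coefficient of $\ell_k(z)$ is central
in $\wt\U$.
\end{thm}

\begin{proof}
Since $\U$ is dense in $\wt\U$, it suffices to show that $\ell_k(z)$
commutes with $T=L^+_0(u)$ and with $T=L^-_0(uq^n)$. Taking the sign which
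occurs in $T$, put
\[
G=G^\pm(z),\qquad F=G^\pm(zq^{-2n}).
\]
Let $H=G$ for the upper sign and $H=F$ for the lower sign. In both cases
the defining relations at $q^c=q^{-n}$ read
\begin{equation}\label{conj}
T\,(LH)\,T^{-1}=GL,\qquad T\,(KH)\,T^{-1}=FK,
\end{equation}
where $T$ conjugates each matrix entry. Indeed, for the upper sign these are
\eqref{rll} and \eqref{rllpm} in the copies $(0,1)$, and for the lower sign
they are \eqref{rllpm} and \eqref{rll} in the copies $(1,0)$.

The entries of $G,F,H$ commute with those of $L,K$, and $T$ does not depend
on $z$. So both relations \eqref{conj} remain true with hats on
$L,K,G,F,H$. Multiplying the first by the inverse of the second cancels
$\wh H$ and leaves
\[
T\,\Lc\,T^{-1}=\wh G\,\Lc\,\wh F^{-1}.
\]
Therefore, with all traces taken over the copies $1,\dots,k$,
\begin{equation}\label{final}
T\,\ell_k(z)\,T^{-1}
=\tr A\,\wh G\,\Lc\,\wh F^{-1}\wh D
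=\tr \wh G\,(A\Lc)\,\wh F^{-1}\wh D
=\tr A\Lc\,\wh D=\ell_k(z).
\end{equation}
For the second equality, note that $\wh G$ and $C=\Lc\,\wh F^{-1}\wh D$
satisfy \eqref{one} by Lemma~\ref{lem:manin}. The numerical matrix $A$ may
be moved around the trace, so
\[
\tr A\wh GC=\tr A\wh GAC=\tr\wh GACA=\tr\wh GAC.
\]
The third equality is Lemma~\ref{lem:trace} applied in copy $k$, then in
copy $k-1$, and so on. The lemma applies because $A\Lc$ does not involve
copy $0$.

It remains to justify the products of series. As power series in
$u^{\pm1}$, the matrices $T,G,F,H$ and their inverses have coefficients
which are Laurent polynomials in $z$. So infinite sums arise only when
$\wh L$ is multiplied by $\wh K^{-1}$, which always stands to its right.
By (i) and (ii), the coefficients of $\wh K^{-1}$ tend to zero, and they
still do after multiplication on either side by a fixed element of $\U$.
As the $J_p$ are left ideals, each of these sums is finite modulo each
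$J_p$.
\end{proof}

\begin{remark}\label{rem:compl}
In \cite{fjmr} the ideal $J_p$ is described as generated by the elements
$l^-_{ij}[r]$ with $r\geqslant p$, and the coefficients of $\ell_k(z)$ are
stated to lie in the completion. For that statement to hold, the ideals
have to be enlarged. Already for $n=1$, where $\U$ is commutative, the
coefficient of $z^{-r}$ in $l^-_{11}(z)^{-1}$ is congruent modulo the
literal $J_2$ to the nonzero element
$(-l^-_{11}[1])^r\,l^-_{11}[0]^{-r-1}$, and the sum defining the constant
term of $\ell_1(z)$ diverges. This is why we work with (i) and (ii).
Theorem~\ref{thm:main} holds for every sequence of left ideals with these
properties, so it does not depend on how the enlargement is made.
\end{remark}

\end{document}
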